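\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\Vv}{\boldsymbol{v}}
\newcommand{\rd}{\mathrm{d}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of an a priori bound]{A short proof of Okuyama's a priori bound on the Berkovich projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Okuyama proved that the iterates of a non-archimedean rational function without potentially good reduction cannot approach a non-constant rational function too quickly on any open set, and deduced equidistribution for moving targets in every characteristic. We give a short proof of both theorems by counting preimages on a finite tree. It makes no use of the Fatou set, of ergodicity, or of the theory of subharmonic functions.
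\end{abstract}

\subjclass[2010]{Primary 37P50; Secondary 11S82}
\keywords{a priori bound, equidistribution, moving targets, local degree, finite tree, Berkovich projective line}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $K$ is a complete, algebraically closed, non-archimedean field with a non-trivial absolute value $|\cdot|$. Nothing is assumed about its characteristic. We write $\bP^1=\bP^1(K)$ for the classical projective line, $\sP^1$ for the Berkovich projective line \cite{Berkovich}, and $\cS_{\can}\in\sH^1:=\sP^1\setminus\bP^1$ for the Gauss point. A non-constant $h\in K(z)$ acts on $\sP^1$ as a continuous open surjection. Its local degrees $\deg_{\cS}h$ are positive integers which multiply under composition, and for each $\cS\in\sP^1$ the measure
\begin{gather*}
 h^*\delta_{\cS}=\sum_{\cS'\in h^{-1}(\cS)}(\deg_{\cS'}h)\,\delta_{\cS'}
\end{gather*}
has total mass $\deg h$.

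The \emph{equilibrium measure} $\mu_f$ of $f\in K(z)$ of degree $d>1$ was constructed by Baker--Rumely \cite{BR10}, Chambert-Loir \cite{CL06} and Favre--Rivera-Letelier \cite{FR10}. It is a probability Radon measure on $\sP^1$ satisfying
\begin{gather}
 \mu_f=\lim_{n\to\infty}\frac{(f^n)^*\delta_{\cS_{\can}}}{d^n}\ \text{ weakly}
 \qquad\text{and}\qquad f^*\mu_f=d\cdot\mu_f.\label{eq:mu}
\end{gather}

The purpose of this note is to give a simpler proof of the two theorems of Okuyama \cite{Oku22} stated below.

\subsection{The a priori bound}

The chordal metric on $\bP^1$ is given on $K$ by
\begin{gather*}
 [z,w]_{\bP^1}=\frac{|z-w|}{\max\{1,|z|\}\max\{1,|w|\}}\le 1.
\end{gather*}
One says that $f$ has a \emph{potentially good reduction} if the reduction of some $\PGL(2,K)$-conjugate of $f$ still has degree $d$. By a standard characterization (\cite[Th\'eor\`eme E]{FR10}, \cite[Corollary 10.33]{BR10}), $f$ has no potentially good reductions exactly when
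\begin{gather}
 \mu_f(\{\cS\})=0\quad\text{for every }\cS\in\sH^1.\label{eq:noatom}
\end{gather}

\begin{mainth}[Okuyama]\label{th:apriori}
Suppose that $f\in K(z)$ has degree $d>1$ and no potentially good reductions. If $g\in K(z)$ is non-constant and $D\subset\bP^1$ is open and non-empty, then
\begin{gather*}
 \lim_{n\to\infty}\frac{\sup_{w\in D}\log[f^n(w),g(w)]_{\bP^1}}{d^n+\deg g}=0.
\end{gather*}
\end{mainth}

Like Favre--Rivera-Letelier \cite[\S3.4]{FR10} and Okuyama, we study a limit $\phi\le0$ of the functions $\log[f^n,g]/(d^n+\deg g)$. Okuyama's proof (we refer to its arXiv version of May 2018) then places $D$ in a Fatou component, and applies Rivera-Letelier's classification of cyclic Fatou components. It shows by ergodicity that the boundary of this component is $\mu_f$-null, and concludes by Hartogs's lemma, the maximum principle and a gluing of subharmonic functions.

We replace these steps by two observations. First, every iterate $f^k$ is at most $(\deg g)$-to-one on $\{\phi<0\}$, because a fiber of $f^k$ there lies in a fiber of $g$. Second, this bounds the slope of $\phi$ by $(\deg g)/d^k$ (Lemma \ref{th:key}). As $k$ is arbitrary, $\phi$ vanishes. The only facts from dynamics that we use are \eqref{eq:mu} and \eqref{eq:noatom}.

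\subsection{Equidistribution for moving targets}

For distinct non-constant $h,g\in K(z)$, let $[h=g]$ be the sum of the Dirac measures at the $\deg h+\deg g$ solutions of $h=g$ in $\bP^1$, repeated according to multiplicity.

\begin{mainth}[Okuyama]\label{th:equidist}
For $f$ and $g$ as in Theorem \ref{th:apriori}, the probability measures $[f^n=g]/(d^n+\deg g)$ converge weakly on $\sP^1$ to $\mu_f$ as $n\to\infty$.
\end{mainth}

The complex counterpart is due to Lyubich \cite{Lyubich}. When $\operatorname{char}K=0$, Favre and Rivera-Letelier \cite[Th\'eor\`eme B]{FR10} proved the statement with no hypothesis on the reductions of $f$. They also showed that some hypothesis is needed in positive characteristic (see Remark \ref{rem:example}).

\subsection{Organization of the article}
Section \ref{sec:background} lists the standard facts that we need. The slope estimate is the subject of Section \ref{sec:key}. Theorem \ref{th:apriori} is deduced from it in Section \ref{sec:apriori}, and Theorem \ref{th:equidist} in Section \ref{sec:equidist}.

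\section{Background}\label{sec:background}

\subsection{The Berkovich projective line}
We refer to \cite[Chapters 1 and 2]{BR10}. The space $\sP^1$ is compact and Hausdorff, $\bP^1$ is dense in it, and any two points $\cS,\cS'$ are joined by a unique arc $[\cS,\cS']$. The components of $\sP^1\setminus\{\cS\}$ are open sets $U(\Vv)$, indexed by the \emph{directions} $\Vv$ at $\cS$. The direction pointing to $\cS'$ is written $\overrightarrow{\cS\cS'}$. The hyperbolic path metric on $\sH^1$ is denoted by $\rho$.

A closed disk in $K$ with radius in $|K^*|$ defines a point of $\sH^1$, which lies in the closure of the disk in $\sP^1$. Such points are said to be of \emph{type II}. They form the $\PGL(2,K)$-orbit of $\cS_{\can}$ and are dense in every non-degenerate arc.

A \emph{finite tree} is the convex hull $\Gamma$ of a non-empty finite subset of $\sH^1$. It is compact, and $\rho$ induces its topology. The \emph{retraction} $r_\Gamma:\sP^1\to\Gamma$ is the continuous map sending $\cS$ to the first point of $\Gamma$ on an arc from $\cS$ to $\Gamma$.

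\subsection{Potentials}
For $\cS,\cS'\in\sH^1$, consider the continuous function
\begin{gather*}
 \tau_{\cS,\cS'}:=\rho\bigl(\cS,r_{[\cS,\cS']}(\cdot)\bigr):\sP^1\to[0,\rho(\cS,\cS')].
\end{gather*}
Every signed Radon measure $\lambda$ on $\sP^1$ of total mass $0$ has a \emph{potential}, that is, a function $u:\sH^1\to\bR$ such that
\begin{gather}
 u(\cS')-u(\cS)=-\int_{\sP^1}\tau_{\cS,\cS'}\,\rd\lambda\quad\text{for all }\cS,\cS'\in\sH^1.\label{eq:potential}
\end{gather}
The function $u$ determines $\lambda$, and one writes $\lambda=\Delta u$ (see \cite[\S2.4]{FR10}, or \cite[Chapter 5]{BR10} with the opposite sign). By \eqref{eq:potential}, $u$ is Lipschitz for $\rho$. Dividing \eqref{eq:potential} by $\rho(\cS,\cS')$ and letting $\cS'$ tend to $\cS$ along an arc, we see that the slope of $u$ in a direction $\Vv$ at $\cS$ is
\begin{gather}
 \partial_{\Vv}u=-(\Delta u)(U(\Vv)).\label{eq:slope}
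\end{gather}

\subsection{Rational functions on $\sP^1$}
A non-constant $h\in K(z)$ has the following basic properties; see \cite[Chapters 2 and 9]{BR10}, \cite[\S2.2, \S2.4]{FR10} and \cite[\S2.6, \S4]{Jonsson15}.
\begin{enumerate}
\item[(a)] Images and preimages of type II points are of type II. The image of a finite tree is a finite tree, and its preimage is a finite disjoint union of finite trees.
\item[(b)] If $\chi$ is continuous on $\sP^1$, then so is $h_*\chi:\cS\mapsto\int\chi\,\rd(h^*\delta_{\cS})$. The pullback of a Radon measure $\lambda$ is defined by $\int\chi\,\rd(h^*\lambda)=\int h_*\chi\,\rd\lambda$. If $u$ is a potential, then so is $u\circ h$, and $\Delta(u\circ h)=h^*\Delta u$.
\item[(c)] The reduction $\widetilde h$ is non-constant if and only if $h(\cS_{\can})=\cS_{\can}$, and in that case $\deg_{\cS_{\can}}h=\deg\widetilde h$.
\end{enumerate}

Let $h=H_1/H_0$ and $g=G_1/G_0$ be non-constant and written in lowest terms. The function $[h(\cdot),g(\cdot)]_{\bP^1}$ has a continuous extension $[h,g]_{\can}:\sP^1\to[0,1]$. In terms of the seminorm $|\cdot|_{\cS}$ of a point $\cS\neq\infty$, it is
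\begin{gather}
 [h,g]_{\can}(\cS)=\frac{|H_1G_0-H_0G_1|_{\cS}}{\max\{|H_0|_{\cS},|H_1|_{\cS}\}\max\{|G_0|_{\cS},|G_1|_{\cS}\}}.\label{eq:proximity}
\end{gather}
If $h\neq g$, then its logarithm is a potential on $\sH^1$, and
\begin{gather}
 \Delta\log[h,g]_{\can}=[h=g]-h^*\delta_{\cS_{\can}}-g^*\delta_{\cS_{\can}}\label{eq:PL}
\end{gather}
(see \cite[Proposition 2.9 and Remark 2.10]{Oku13}). We also need a familiar form of Rouch\'e's theorem.

\begin{lemma}\label{th:Rouche}
Fix a non-constant $g\in K(z)$ and a type II point $\cS$. If $h\in K(z)$ is non-constant and $[h,g]_{\can}(\cS)$ is small enough, then $h(\cS)=g(\cS)$ and $\deg_{\cS}h=\deg_{\cS}g$.
\end{lemma}

\begin{proof}
M\"obius transformations are bi-Lipschitz for the chordal metric, so we may change coordinates in the source and in the target to have $\cS=g(\cS)=\cS_{\can}$. Scale $(H_0,H_1)$ and $(G_0,G_1)$ so that both maxima in \eqref{eq:proximity} equal $1$. Then $[h,g]_{\can}(\cS_{\can})<1$ means that $\widetilde h=\widetilde g$, and (c) applies.
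\end{proof}

\section{A key lemma}\label{sec:key}

\begin{lemma}\label{th:key}
Let $h\in K(z)$ be non-constant, and let $\mu$ be a probability Radon measure on $\sP^1$ which has no atoms in $\sH^1$ and satisfies $h^*\mu=(\deg h)\mu$. Let $\phi\le 0$ be a potential with $\Delta\phi\ge-\mu$, and let $m\in\bN$ be such that
\begin{gather}
 (h^*\delta_{\cS})(\{\phi<0\})\le m\quad\text{for every type II point }\cS.\label{eq:valence}
\end{gather}
Then for any $\cS_0,\cS_1\in\sH^1$ with $\phi(\cS_1)=0$,
\begin{gather*}
 -\phi(\cS_0)\le\frac{m}{\deg h}\,\rho(\cS_0,\cS_1).
\end{gather*}
\end{lemma}

The proof begins by enlarging a tree until its preimage is connected, a device familiar from the theory of skeleta of finite morphisms (cf.\ \cite{ABBR}).

\begin{proof}
We may assume that $\phi(\cS_0)<0$, and that $\cS_1$ is the only zero of $\phi$ on $[\cS_0,\cS_1]$.

Let $T_0$ be the convex hull of $\cS_1$ and the fiber $h^{-1}(h(\cS_0))$, and set
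\begin{gather*}
 \Gamma:=h(T_0),\qquad T:=h^{-1}(\Gamma)\supset T_0.
\end{gather*}
By (a), each component of $T$ is compact and open in $T$. Since $h:T\to\Gamma$ is open, each component is mapped onto $\Gamma$, so it meets the above fiber, and hence $T_0$. Thus $T$ is a single finite tree.

Let $W$ be the component of $T\cap\{\phi<0\}$ containing $\cS_0$. Its boundary $Z$ in $T$ is a finite set on which $\phi=0$. For $\cS\in Z$, let
\begin{gather*}
 B_{\cS}:=\sP^1\setminus U(\overrightarrow{\cS\cS_0})=\{\cS'\in\sP^1:\cS\in[\cS_0,\cS']\}.
\end{gather*}
These closed connected sets are pairwise disjoint, since $[\cS_0,\cS]\setminus\{\cS\}\subset W$ for each $\cS\in Z$. They miss $W$ and cover $T\setminus W$, so the open set
\begin{gather*}
 V:=\sP^1\setminus\bigcup_{\cS\in Z}B_{\cS}
\end{gather*}
satisfies $V\cap T=W$. We make two claims.

\smallskip
(i) \emph{We have $\mu(V)\le m/\deg h$.} Put $\mu_\Gamma:=(r_\Gamma)_*\mu$, and let $\psi$ be a potential of $\mu-\mu_\Gamma$. By \eqref{eq:potential}, $\psi$ is constant on $\Gamma$, so $\psi\circ h$ is constant on $T$. By \eqref{eq:slope}, the measure $\Delta(\psi\circ h)=(\deg h)\mu-h^*\mu_\Gamma$ gives mass $0$ to $U(\overrightarrow{\cS\cS_0})$ for every $\cS\in Z$. As its total mass is $0$, it also gives mass $0$ to each $B_{\cS}$, and so to $V$. Hence
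\begin{gather*}
 (\deg h)\,\mu(V)=(h^*\mu_\Gamma)(V)=\sup_\chi\int_\Gamma h_*\chi\,\rd\mu_\Gamma,
\end{gather*}
where $\chi$ ranges over the continuous functions with $0\le\chi\le 1_V$. Since $V\cap h^{-1}(\Gamma)=W\subset\{\phi<0\}$, the assumption \eqref{eq:valence} gives $h_*\chi\le m$ at the type II points of $\Gamma$, and so on all of $\Gamma$ by continuity. This proves (i).

\smallskip
(ii) \emph{We have $(\Delta\phi)(B_{\cS})\ge0$ for every $\cS\in Z$.} Indeed, $\phi$ attains its maximum at $\cS$, so \eqref{eq:slope} gives $(\Delta\phi)(U(\Vv))\ge 0$ for every direction $\Vv$ at $\cS$. Moreover, $(\Delta\phi)(\{\cS\})\ge-\mu(\{\cS\})=0$. Now $B_{\cS}$ is the disjoint union of $\{\cS\}$ and some of the $U(\Vv)$, and a Radon measure is additive on any disjoint family of open sets. This proves (ii).

\smallskip
Each $B_{\cS}$ meets $[\cS_0,\cS_1]$ at most in $\cS_1$, so the function $\tau:=\tau_{\cS_0,\cS_1}\ge0$ is constant on it. Using \eqref{eq:potential}, (ii), $\Delta\phi\ge-\mu$ and (i) in turn, we obtain
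\begin{gather*}
 -\phi(\cS_0)=-\int_{\sP^1}\tau\,\rd(\Delta\phi)\le-\int_V\tau\,\rd(\Delta\phi)
 \le\int_V\tau\,\rd\mu\le\frac{m}{\deg h}\,\rho(\cS_0,\cS_1),
\end{gather*}
as required.
\end{proof}

\section{Proof of Theorem \ref{th:apriori}}\label{sec:apriori}

Let $f$ and $g$ be as in Theorem \ref{th:apriori}, and put $m:=\deg g$. For $n$ with $d^n>m$, set
\begin{gather*}
 u_n:=\frac{\log[f^n,g]_{\can}}{d^n+m}\le0,\qquad\nu_n:=\frac{[f^n=g]}{d^n+m}.
\end{gather*}
By \eqref{eq:PL} and \eqref{eq:mu},
\begin{gather}
 \lim_{n\to\infty}(\nu_n-\Delta u_n)=\mu_f\quad\text{weakly on }\sP^1.\label{eq:weak}
\end{gather}
It is enough to show that
\begin{gather}
 \lim_{n\to\infty}u_n=0\quad\text{pointwise on }\sH^1,\label{eq:pointwise}
\end{gather}
since the closure of $D$ in $\sP^1$ contains a type II point $\cS$, and then $u_n(\cS)\le\sup_Du_n\le 0$ by continuity.

Suppose that \eqref{eq:pointwise} fails at $\cS_0\in\sH^1$. By compactness, there is a subnet along which $u_n(\cS_0)$ tends to some $c\in[-\infty,0)$ and $\nu_n$ tends weakly to a probability Radon measure $\nu$. By \eqref{eq:potential} and \eqref{eq:weak}, along this subnet
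\begin{gather*}
 u_n(\cS)\to\phi(\cS):=c-\int_{\sP^1}\tau_{\cS_0,\cS}\,\rd(\nu-\mu_f)\quad\text{for every }\cS\in\sH^1.
\end{gather*}
So either $\phi\equiv-\infty$, or $\phi\le0$ is a potential with $\Delta\phi=\nu-\mu_f\ge-\mu_f$.

We claim that in either case, for every $k\in\bN$ and every type II point $\cS$,
\begin{gather}
 ((f^k)^*\delta_{\cS})(\{\phi<0\})\le m.\label{eq:fiber}
\end{gather}
Indeed, $E:=f^{-k}(\cS)\cap\{\phi<0\}$ is a finite set of type II points, and $[f^n,g]_{\can}\to0$ on $E$ along the subnet. By Lemma \ref{th:Rouche}, there is a single $n\ge k$ such that every $\cS'\in E$ satisfies
\begin{gather*}
 g(\cS')=f^n(\cS')=f^{n-k}(\cS)\quad\text{and}\quad
 \deg_{\cS'}g=\deg_{\cS'}(f^n)\ge\deg_{\cS'}(f^k).
\end{gather*}
Thus $E$ lies in one fiber of $g$, and $\sum_{\cS'\in E}\deg_{\cS'}(f^k)\le\deg g$, which is \eqref{eq:fiber}.

Taking $d^k>m$ in \eqref{eq:fiber}, we find a point $\cS_1\in\sH^1$ with $\phi(\cS_1)=0$. In particular, $\phi\not\equiv-\infty$. We keep $\cS_1$ fixed. By \eqref{eq:mu}, \eqref{eq:noatom} and \eqref{eq:fiber}, Lemma \ref{th:key} applies to $\mu=\mu_f$ and $h=f^k$ for every $k\in\bN$, and gives
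\begin{gather*}
 0<-\phi(\cS_0)\le\frac{m}{d^k}\,\rho(\cS_0,\cS_1).
\end{gather*}
This is absurd for large $k$, so \eqref{eq:pointwise} holds. \qed

\section{Proof of Theorem \ref{th:equidist}}\label{sec:equidist}

We keep the notation of Section \ref{sec:apriori}. Let $\nu$ be the weak limit of a subnet of $(\nu_n)$. Write \eqref{eq:potential} for $u_n$ and pass to the limit along this subnet. By \eqref{eq:weak} and \eqref{eq:pointwise}, the zero function is a potential of $\nu-\mu_f$, so $\nu=\mu_f$. Since the probability Radon measures on $\sP^1$ form a weakly compact set, $\nu_n\to\mu_f$. \qed

\begin{remark}\label{rem:example}
The hypothesis on the reductions of $f$ enters only through the equality $\mu(\{\cS\})=0$ in claim (ii) of Section \ref{sec:key}. The example given after \cite[Th\'eor\`eme B]{FR10} shows what happens without it. Let $\operatorname{char}K=p>0$, $f(z)=z+z^p$ and $g(z)=z$, so that $\mu_f=\delta_{\cS_{\can}}$. For $n=p^j$ we have $f^n(z)=z+z^{p^n}$, and along these $n$ the functions $u_n$ tend to $\phi=\log\min\{1,|z|\}$. The bound \eqref{eq:fiber} still holds, with $m=1$. But $\phi$ reaches its maximum at $\cS_{\can}$ with slope $1$, which the atom of $\mu_f$ at that point allows.
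\end{remark}

\end{document}
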